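\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ldim}{\underline{\dim}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[On the bivariate multifractal formalism]{On the bivariate multifractal
formalism:\\ short proofs and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seuret showed that the multifractal spectrum and the Legendre spectrum of a pair
of measures may have disjoint supports. We give a short proof with an explicit
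pair. We then compute both spectra for his randomly correlated Bernoulli
measures, by a single argument valid for all parameters: the multifractal
spectrum is the Legendre transform of the $L^q$-spectrum, with the open positive
quadrant removed from the infimum. This recovers his results on these measures,
except for two assertions, which we disprove and correct.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the joint distribution of the singularities of two Borel
probability measures $\mu$ and $\nu$ on $[0,1]$. Logarithms are in base $2$. For
$H=(H_1,H_2)$, set
\[
\ldim(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
E(H)=\{x:\ \ldim(\mu,x)=H_1,\ \ldim(\nu,x)=H_2\}.
\]
The \emph{bivariate multifractal spectrum} is $D_{\mu,\nu}(H)=\dim E(H)$, where
$\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. Let $\D_j$ be the
partition of $[0,1]$ into dyadic intervals of length $2^{-j}$, and let $3I$ be
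the interval $I$ dilated three times about its center. The \emph{$L^q$-spectrum}
and the \emph{Legendre spectrum} are defined for $q,H\in\R^2$ by
\begin{gather}\label{eq:tau}
\tau_{\mu,\nu}(q)=\liminf_{j\to\infty}\frac{-1}{j}\log
\sum_{I\in\D_j}\mu(3I)^{q_1}\nu(3I)^{q_2},\\
\tau^*_{\mu,\nu}(H)=\inf_{q\in\R^2}\big(q\cdot H-\tau_{\mu,\nu}(q)\big),\notag
\end{gather}
the terms containing a zero mass being omitted. The support $\Supp$ of a
spectrum is the set where it differs from $-\infty$. The \emph{multifractal
formalism} holds at $H$ when $D_{\mu,\nu}(H)=\tau^*_{\mu,\nu}(H)$.

Joint spectra were introduced by Meneveau et al.\ \cite{Men}. When local
dimensions are required to exist as limits, they are well understood for Gibbs
and self-similar measures \cite{BS,Ol}. Lower limits behave differently, because
two measures may approach their lower limits at different scales. The inequality
$D\le\tau^*$, always true for one measure \cite{BMP}, can then fail. This was
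shown in \cite{ACHA,PRSA} for pairs of functions and of binomial measures, and
later in \cite{JLZ} for shifted L\'evy functions. Seuret proved the following
strong form of this failure \cite[Theorem 1.2]{Se}.

\begin{theorem}\label{th:supports}
There are probability measures $\mu,\nu$ on $[0,1]$ such that
$\Supp D_{\mu,\nu}$ and $\Supp\tau^*_{\mu,\nu}$ are disjoint.
\end{theorem}

His construction is an induction with four stages per cycle, along which masses
and numbers of intervals are estimated. We replace it by two explicit measures,
for which $\mu(I)\nu(I)$ is either $0$ or $|I|^{3/2+o(1)}$, while all finite
lower local dimensions equal $1/2$. As in \cite{Se}, the example is not
degenerate: $\Supp\tau^*_{\mu,\nu}$ is not empty, and
$D_{\mu,\nu}(1/2,1/2)=1/2$.

\medskip

The other theorems of \cite{Se} deal with the following model. Fix
$p_1,p_2\in(0,1)$ and $\eta\in[0,1]$. Let $\A$ be a random set containing each
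positive integer independently with probability $\eta$, and put $r_n=p_1$ for
$n\in\A$ and $r_n=p_2$ otherwise. The measure $\nu_\eta$ gives the left half of
each $I\in\D_{n-1}$ the proportion $r_n$ of the mass of $I$. The binomial
measure $\mu_{p_1}$ gives it the proportion $p_1$, for every $n$. As in
\cite{Se}, let
\[
T^\eta(q)=-\eta\log\big(p_1^{q_1+q_2}+(1-p_1)^{q_1+q_2}\big)
-(1-\eta)\log\big(p_1^{q_1}p_2^{q_2}+(1-p_1)^{q_1}(1-p_2)^{q_2}\big).
\]
Write $c(u,p)=-u\log p-(1-u)\log(1-p)$, with $0\log0=0$. For
$\theta=(u,v)\in[0,1]^2$, define $M(\theta)=(M_\mu(\theta),M_\nu(\theta))$ and
$F(\theta)$ by
\begin{align*}
M_\mu(\theta)&=\eta\,c(u,p_1)+(1-\eta)\,c(v,p_1),\\
M_\nu(\theta)&=\eta\,c(u,p_1)+(1-\eta)\,c(v,p_2),\\
F(\theta)&=\eta\,c(u,u)+(1-\eta)\,c(v,v).
\end{align*}
These are the two exponents and the entropy of a binary expansion in which the
digit $0$ has frequency $u$ along $\A$ and frequency $v$ outside $\A$. The
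function $F$ is concave and $0\le F\le1$. The map $M$ is affine: setting
$d_i=\log\frac{1-p_i}{p_i}$ and $M_{ab}=M(a,b)$,
\begin{equation}\label{eq:M}
M(u,v)=M_{00}+\eta u\,(d_1,d_1)+(1-\eta)v\,(d_1,d_2).
\end{equation}
So $\PP=M([0,1]^2)$ is a parallelogram, possibly degenerate. Finally, $\wedge$
denotes the coordinatewise minimum, and
\[
V=M_{00}\wedge M_{11},\qquad Q=\{q\in\R^2:\ q_1\le0\text{ or }q_2\le0\}.
\]

\begin{theorem}\label{th:general}
For all $p_1,p_2,\eta$, the following holds almost surely for the spectra
$\tau$ and $D$ of the pair $(\mu_{p_1},\nu_\eta)$.
\begin{enumerate}
\item $\tau(q)=\min(T^\eta(q),\,q\cdot V)$, and $\Supp\tau^*$ is the convex hull
of $\PP\cup\{V\}$.
\item For every $H\in\R^2$, with $\max\emptyset=-\infty$,
\[
D(H)=\inf_{q\in Q}\big(q\cdot H-\tau(q)\big)
=\max\big\{\min(F(\theta),F(\theta')):\ M(\theta)\wedge M(\theta')=H\big\}.
\]
\end{enumerate}
\end{theorem}

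In particular $D\ge\tau^*$ everywhere for these pairs. Plane geometry turns
Theorem \ref{th:general} into the next two statements, which correspond to
Theorems 1.3 and 1.4 of \cite{Se}.

\begin{theorem}\label{th:same}
Suppose that $p_1,p_2<1/2$ or that $p_1,p_2>1/2$. Almost surely:
\begin{enumerate}
\item $\tau=T^\eta$ and $\Supp D=\Supp\tau^*=\PP$.
\item If $\eta\in\{0,1\}$ or $p_1=p_2$, then $D=\tau^*$ everywhere. Otherwise
$D=\tau^*$ outside the set $\Omega$ of interior points of $\PP$ at which both
partial derivatives of $\tau^*$ are positive. This set is open and not empty,
and $D>\tau^*$ on it.
\end{enumerate}
\end{theorem}

For the second statement, put $\kappa=\eta d_1+(1-\eta)d_2$ and
\[
\widetilde T^\eta(q)=-q_1\log(1-p_1)-q_2\big(\eta\log p_1+(1-\eta)\log p_2\big).
\]

\begin{theorem}\label{th:opposite}
Suppose that $p_1<1/2<p_2$. Almost surely:
\begin{enumerate}
\item If $\kappa\le0$, then $\tau=\min(T^\eta,\widetilde T^\eta)$. If
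$\kappa>0$, then $\tau=T^\eta\neq\min(T^\eta,\widetilde T^\eta)$.
\item Let $0<\eta<1$. Then $\Supp\tau^*$ is a deterministic pentagon if
$\kappa<0$, and is $\PP$ if $\kappa\ge0$. In both cases $\Supp D$ is a
deterministic pentagon strictly containing $\Supp\tau^*$, so the formalism
fails. For $\eta=0$ the two supports are the same triangle, and for $\eta=1$ the
same segment.
\end{enumerate}
\end{theorem}

\emph{Two assertions of \cite{Se} are therefore false as stated.} (We refer
throughout to the arXiv version of November 2024.) Theorem 1.3(2) there asserts
the formalism on all of $\PP$, whereas it fails on $\Omega$. Theorem 1.4(1)
there asserts, whatever the sign of $\kappa$, that
$\tau=\min(T^\eta,\widetilde T^\eta)$ and that $\Supp\tau^*$ is a pentagon; the
formula needs $\kappa\le0$ and the pentagon needs $\kappa<0$. Remarks
\ref{rem:same} and \ref{rem:opposite} locate the two faulty steps. The rest of
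these two theorems is proved here.

\medskip

Several ideas below come from earlier work. Letting two measures alternate on
long blocks of scales, sorting words by their last run of equal digits, and
expressing $D$ as the smaller of two constrained maxima when $p_1<1/2<p_2$ are
all in \cite{Se}. Complementary blocks of digits give the classical example of
strict inequality for the dimension of a product \cite[Chapter 7]{Fa1}. Our
lower bound follows Billingsley's method \cite{Bi}, and the rule that an
oscillating digit frequency yields the smallest entropy met goes back to
Volkmann \cite{Vo} and Colebrook \cite{Co}.

The main simplification comes from the set $Q$. Once the infimum is restricted
to $Q$, the covering argument of \cite{BMP} works for every pair of measures
(Proposition \ref{prop:upper}; a bound of Legendre type is asked for in
\cite{Rev}). The minimax theorem then supplies the two frequency vectors needed
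for the matching lower bound. This removes the large deviation counts, the
discretization of exponents, the inductive construction of an auxiliary measure,
and the separate treatment of the two cases. Besides the minimax theorem, we use
only the strong law of large numbers and the mass distribution principle.

Section \ref{sec:supports} fixes notations and proves Theorem
\ref{th:supports}. Section \ref{sec:prelim} contains two preliminary results,
and Section \ref{sec:general} proves Theorem \ref{th:general}. Theorems
\ref{th:same} and \ref{th:opposite} are deduced in Sections \ref{sec:same} and
\ref{sec:opposite}.

\section{Notations and proof of Theorem \ref{th:supports}}\label{sec:supports}

\subsection{Notations}

For a binary word $w$ of length $j$, $I_w\in\D_j$ is the interval of numbers
whose expansion begins with $w$. Let $I_j(x)$ be the interval of $\D_j$
containing $x$. Balls are open. Since
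$B(x,2^{-j})\subset3I_j(x)\subset B(x,2^{2-j})$, every measure $m$ satisfies
\begin{equation}\label{eq:3I}
\ldim(m,x)=\liminf_{j\to\infty}\frac{-1}{j}\log m(3I_j(x)).
\end{equation}

For a set $\B$ of positive integers, write $|\B|_j=\#(\B\cap[1,j])$. If $\B$ has
density $\beta$, that is, if $|\B|_j/j\to\beta$, then
\begin{equation}\label{eq:density}
\#(\B\cap(k,j])=\beta(j-k)+o(j)\quad\text{uniformly in }0\le k\le j.
\end{equation}
One oscillating set serves for the whole paper:
\[
S=\{n:\ k!\le n<(k+1)!\text{ for some even }k\},\qquad \lambda_j=|S|_j/j.
\]
Taking $j=(k+1)!-1$ shows that $\liminf\lambda_j=0$ and $\limsup\lambda_j=1$. If
$k!\le j<(k+1)!$, then $(k-1)!=o(j)$, and $S\cap[(k-1)!,j]$ is an interval of
integers. So \eqref{eq:density} gives, for every $\B$ of density $\beta$,
\begin{equation}\label{eq:S}
|\B\cap S|_j=\beta\lambda_j\,j+o(j),\qquad
|\B\setminus S|_j=\beta(1-\lambda_j)\,j+o(j).
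\end{equation}

Supports of Legendre spectra will be identified as follows.

\begin{lemma}\label{lem:support}
Let $K\subset\R^2$ be compact, convex and not empty, and let
$\sigma_K(q)=\min_{h\in K}q\cdot h$. If $\sigma_K-1\le\tau\le\sigma_K$, then
$\Supp\tau^*=K$.
\end{lemma}

\begin{proof}
If $H\in K$, then $q\cdot H-\tau(q)\ge0$ for all $q$. If $H\notin K$, some $q$
satisfies $q\cdot H<\sigma_K(q)$, and
$tq\cdot H-\tau(tq)\le t(q\cdot H-\sigma_K(q))+1\to-\infty$ as $t\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:supports}}

Let $\B_1$ consist of the even integers and the odd integers in $S$. Let $\B_2$
consist of the even integers and the odd integers outside $S$. Given independent
fair digits $\xi_n\in\{0,1\}$, let $\mu$ and $\nu$ be the laws of
\[
\sum_{n\in\B_1}\xi_n2^{-n}\qquad\text{and}\qquad\sum_{n\in\B_2}\xi_n2^{-n}.
\]
Each $I\in\D_j$ has $\mu$-mass $0$ or $2^{-|\B_1|_j}$. Hence $\mu(3I)$ is either
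$0$ or between $2^{-|\B_1|_j}$ and $3\cdot2^{-|\B_1|_j}$, and likewise for $\nu$
with $\B_2$. By \eqref{eq:S} applied to the odd integers,
\[
h_j:=\frac1j\big(|\B_1|_j,|\B_2|_j\big)
=\lambda_j\,(1,\tfrac12)+(1-\lambda_j)\,(\tfrac12,1)+o(1).
\]

Both coordinates of $h_j$ have lower limit $1/2$. By \eqref{eq:3I}, the lower
local dimension of each measure is $1/2$ on its support, and it is $+\infty$
elsewhere. Thus $\Supp D_{\mu,\nu}\subset\{1/2,+\infty\}^2$.

The sum in \eqref{eq:tau} has at most $2^j$ terms. It has at least one, since
$0$ lies in both supports. Each term equals $2^{-j\,q\cdot h_j}$ up to a bounded
factor. Moreover $\liminf q\cdot h_j=\sigma_L(q)$, where $L$ is the segment from
$(1,1/2)$ to $(1/2,1)$. So $\sigma_L-1\le\tau_{\mu,\nu}\le\sigma_L$, and Lemma
\ref{lem:support} gives $\Supp\tau^*_{\mu,\nu}=L$. Since $H_1+H_2=3/2$ on $L$,
the two supports are disjoint. \qed

\medskip

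Note that $E(1/2,1/2)$ contains the Cantor set of sums
$\sum_{n\text{ even}}\xi_n2^{-n}$, of dimension $1/2$, and is covered for each
$j$ by $2^{|\B_1|_j}$ closed intervals of length $2^{-j}$. Hence
$D_{\mu,\nu}(1/2,1/2)=1/2$.

\section{Preliminary results to Theorem \ref{th:general}}\label{sec:prelim}

\subsection{An upper bound for all pairs of measures}

\begin{proposition}\label{prop:upper}
For all probability measures $\mu,\nu$ on $[0,1]$ and all $H\in\R^2$,
\[
D_{\mu,\nu}(H)\le\inf_{q\in Q}\big(q\cdot H-\tau_{\mu,\nu}(q)\big).
\]
\end{proposition}

\begin{proof}
By symmetry, consider $q$ with $q_2\le0$. Fix $\ep>0$ and a real number
$t<\tau_{\mu,\nu}(q)$ (if $\tau_{\mu,\nu}(q)=-\infty$, there is nothing to
prove). Let
\[
\mathcal G_j=\big\{I\in\D_j:\
\mu(3I)^{q_1}\nu(3I)^{q_2}\ge2^{-j(q\cdot H+\ep)}\big\}.
\]
For large $j$ the sum in \eqref{eq:tau} is at most $2^{-jt}$, so
$\#\mathcal G_j\le2^{js}$ with $s=q\cdot H+\ep-t$.

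Let $x\in E(H)$, and write $\mu(3I_j(x))=2^{-j\alpha_j}$ and
$\nu(3I_j(x))=2^{-j\beta_j}$. By \eqref{eq:3I}, $\alpha_j\to H_1$ along a
subsequence, and $\limsup q_2\beta_j=q_2H_2$ because $q_2\le0$. Hence
$I_j(x)\in\mathcal G_j$ for infinitely many $j$.

So for every $J$, the intervals of $\bigcup_{j\ge J}\mathcal G_j$ cover $E(H)$.
It follows that $E(H)$ is empty if $s<0$, and has dimension at most $s$
otherwise. Let $\ep\to0$ and $t\to\tau_{\mu,\nu}(q)$.
\end{proof}

\subsection{Three Legendre transforms of $T^\eta$}

Let $e_1,e_2$ be the canonical basis of $\R^2$, and set
\begin{gather*}
f(H)=\max\{F(\theta):\ M(\theta)=H\},\\
D_1(H)=\max_{s\ge0}f(H+se_2),\qquad D_2(H)=\max_{s\ge0}f(H+se_1).
\end{gather*}
Thus $D_1(H)$ is the maximum of $F$ on the compact set
$\{M_\mu=H_1,\ M_\nu\ge H_2\}$, and $D_2(H)$ is its maximum on
$\{M_\mu\ge H_1,\ M_\nu=H_2\}$.

\begin{lemma}\label{lem:dual}
For every $q\in\R^2$,
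\begin{equation}\label{eq:gibbs}
T^\eta(q)=\min_{\theta\in[0,1]^2}\big(q\cdot M(\theta)-F(\theta)\big),
\end{equation}
and the minimum is attained at a point of $(0,1)^2$. The infimum of
$q\cdot H-T^\eta(q)$ is $f(H)$ over $\R^2$, $D_1(H)$ over $\{q_2\le0\}$, and
$D_2(H)$ over $\{q_1\le0\}$.
\end{lemma}

\begin{proof}
For $a,b>0$, the convex function $u\mapsto-u\log a-(1-u)\log b-c(u,u)$ attains
its minimum $-\log(a+b)$ at $u=a/(a+b)$. Applying this to each of the two
logarithms in $T^\eta$ proves the first claim.

Recall the minimax theorem \cite[Corollary 37.3.2]{Ro}: let $K$ and $C$ be
non-empty closed convex subsets of Euclidean spaces, with $K$ bounded, and let
$\phi:K\times C\to\R$ be continuous, concave in the first variable and convex in
the second. Then $\inf_C\sup_K\phi=\sup_K\inf_C\phi$. With \eqref{eq:gibbs}, it
gives for each of our three sets $C$
\[
\inf_{q\in C}\big(q\cdot H-T^\eta(q)\big)
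=\sup_{\theta\in[0,1]^2}\Big(F(\theta)+\inf_{q\in C}q\cdot(H-M(\theta))\Big).
\]
The inner infimum is $0$ or $-\infty$. For $C=\R^2$, it is $0$ exactly when
$M(\theta)=H$. For $C=\{q_2\le0\}$, it is $0$ exactly when $M_\mu(\theta)=H_1$
and $M_\nu(\theta)\ge H_2$. The third case is symmetric.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:general}

Almost surely $\A$ has density $\eta$. This is the only property of $\A$ that we
need. From now on $\A$ is a fixed set of density $\eta$, and we write
$\mu=\mu_{p_1}$ and $\nu=\nu_\eta$.

\subsection{The bivariate $L^q$-spectrum}

For an interval $I$, put $X(I)=-(\log\mu(I),\log\nu(I))$, so that the terms of
\eqref{eq:tau} are $2^{-q\cdot X(3I)}$. Fix $q$. The error terms below are
uniform over all words of length $k\le j$. Since both measures are products,
\begin{align*}
Z_k:=\sum_{I\in\D_k}2^{-q\cdot X(I)}
&=\prod_{n=1}^k\big(p_1^{q_1}r_n^{q_2}+(1-p_1)^{q_1}(1-r_n)^{q_2}\big)
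=2^{-kT^\eta(q)+o(j)}.
\end{align*}

A non-constant word of length $j$ can be written in a unique way as $w01^\ell$
or $w10^\ell$, where $\ell\ge1$ and $w$ has length
$k=j-\ell-1\in\{0,\dots,j-2\}$. The intervals $J=I_{w01^\ell}$ and
$J'=I_{w10^\ell}$ are adjacent, and \eqref{eq:density} gives
\[
X(J)=X(I_w)+(j-k)M_{00}+o(j),\qquad X(J')=X(I_w)+(j-k)M_{11}+o(j).
\]
If $I$ is $J$ or $J'$, then $3I$ is made of $J$, $J'$ and the other half of the
parent of $I$. The masses of that half are comparable to those of $I$. Therefore
\[
X(3I)=X(J)\wedge X(J')+O(1)=X(I_w)+(j-k)V+o(j).
\]
The contribution of the non-constant words to the sum in \eqref{eq:tau} is thus
\[
\sum_{k=0}^{j-2}Z_k\,2^{-(j-k)\,q\cdot V+o(j)}
=\sum_{k=0}^{j-2}2^{-kT^\eta(q)-(j-k)\,q\cdot V+o(j)}
=2^{-j\min(T^\eta(q),\,q\cdot V)+o(j)}.
\]
For the two constant words, $3I\cap[0,1]$ is the parent of $I$, so they
contribute $O(Z_j)$. This proves that $\tau(q)=\min(T^\eta(q),q\cdot V)$.

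Let $K$ be the convex hull of $\PP\cup\{V\}$. By \eqref{eq:gibbs} and
$0\le F\le1$, we have $\sigma_K-1\le\tau\le\sigma_K$. Lemma \ref{lem:support}
completes the proof of item (1).

\subsection{The bivariate multifractal spectrum}

\begin{proposition}\label{prop:lower}
For all $\theta,\theta'\in[0,1]^2$,
\[
D\big(M(\theta)\wedge M(\theta')\big)\ge\min\big(F(\theta),F(\theta')\big).
\]
\end{proposition}

\begin{proof}
Write $\theta=(u,v)$ and $\theta'=(u',v')$. Take independent digits
$\xi_n\in\{0,1\}$ as follows. If $n=k^2$, set $\xi_n=k\bmod2$. If $n$ is not a
square, the probability $\pi_n$ that $\xi_n=0$ is
\[
u\ \text{ on }\A\cap S,\qquad v\ \text{ on }\A^c\cap S,\qquad
u'\ \text{ on }\A\setminus S,\qquad v'\ \text{ on }\A^c\setminus S.
\]
Let $m$ be the law of $\xi=\sum_n\xi_n2^{-n}$. The point $\xi$ is never dyadic,
so $I_j(\xi)=I_{\xi_1\dots\xi_j}$.

Each of $-\log\mu(I_j(\xi))$, $-\log\nu(I_j(\xi))$ and $-\log m(I_j(\xi))$ is
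the $j$-th partial sum of a sequence of independent, uniformly bounded random
variables. When $n$ is not a square, the $n$-th variables have respective means
$c(\pi_n,p_1)$, $c(\pi_n,r_n)$ and $c(\pi_n,\pi_n)$. The squares have density
$0$. So the strong law of large numbers and \eqref{eq:S} give, almost surely,
\begin{align*}
\tfrac1jX(I_j(\xi))&=\lambda_jM(\theta)+(1-\lambda_j)M(\theta')+o(1),\\
-\tfrac1j\log m(I_j(\xi))&=\lambda_jF(\theta)+(1-\lambda_j)F(\theta')+o(1).
\end{align*}
The coordinatewise lower limit of the first line is
$H:=M(\theta)\wedge M(\theta')$, and the lower limit of the second is
$s:=\min(F(\theta),F(\theta'))$.

The digits placed at the squares allow us to pass to balls. If
$(k-1)^2\le j<k^2$, both digits occur among $\xi_{j+1},\dots,\xi_{(k+1)^2}$, so
\[
B\big(\xi,2^{-(k+1)^2}\big)\subset I_j(\xi)\subset B(\xi,2^{-j}).
\]
As $(k+1)^2\sim j$, the three lower limits above are the lower local dimensions
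of $\mu$, $\nu$ and $m$ at $\xi$. Thus $m$-almost every $x$ lies in $E(H)$ and
satisfies $\ldim(m,x)=s$. By the mass distribution principle
\cite[Proposition 2.3]{Fa2}, a Borel set of positive $m$-measure on which
$\ldim(m,\cdot)\ge s$ has dimension at least $s$. Hence $D(H)\ge s$.
\end{proof}

We can now prove item (2). First, $\tau=T^\eta$ on $Q$. Indeed, suppose that
$q_2\le0$, and choose $\theta\in\{(0,0),(1,1)\}$ with $M_\mu(\theta)=V_1$. Then
$M_\nu(\theta)\ge V_2$ and $F(\theta)=0$, so
$q\cdot V\ge q\cdot M(\theta)\ge T^\eta(q)$ by \eqref{eq:gibbs}. The case
$q_1\le0$ is symmetric. Proposition \ref{prop:upper} and Lemma \ref{lem:dual}
now yield
\[
D(H)\le\inf_{q\in Q}\big(q\cdot H-\tau(q)\big)=\min\big(D_1(H),D_2(H)\big).
\]
If the right-hand side is finite, choose $\theta$ and $\theta'$ attaining the
maxima $D_1(H)$ and $D_2(H)$. Their constraints say that
$M(\theta)\wedge M(\theta')=H$, so Proposition \ref{prop:lower} gives the
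reverse inequality. Hence, for every $H$,
\begin{equation}\label{eq:D}
D(H)=\min\big(D_1(H),D_2(H)\big).
\end{equation}
By Proposition \ref{prop:lower} again, no pair with
$M(\theta)\wedge M(\theta')=H$ has $\min(F(\theta),F(\theta'))>D(H)$. This gives
the second formula of item (2). \qed

\section{Parameters on the same side of $1/2$}\label{sec:same}

\begin{proof}[Proof of Theorem \ref{th:same}]
Here $d_1d_2>0$. The two coordinates of $M_{11}-M_{00}=(d_1,\kappa)$ have the
same sign, so $V$ is $M_{00}$ or $M_{11}$. By \eqref{eq:gibbs},
$q\cdot V\ge T^\eta(q)$ for all $q$. Hence $\tau=T^\eta$, and $\tau^*=f$ by
Lemma \ref{lem:dual}. It remains to compare $f$ with \eqref{eq:D}. Note that
$D_1\ge f$ and $D_2\ge f$.

Suppose that $H$ is not an interior point of $\PP$. By \eqref{eq:M}, $\PP$ is a
segment of positive slope or a parallelogram whose sides have positive slopes.
So $\PP$ lies in a closed half-plane bounded by a line of positive slope through
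$H$. One of the two rays $\{H+se_i:s>0\}$ misses this half-plane, whence
$D(H)=f(H)$. This proves that $\Supp D=\PP$. It also settles the cases
$\eta\in\{0,1\}$ and $p_1=p_2$, in which $\PP$ is a segment.

In the other cases $M$ is invertible, and $f=F\circ M^{-1}$ is concave on $\PP$
and smooth inside. At an interior point $H$, we have
$\max_{s\ge0}f(H+se_i)>f(H)$ if and only if $\partial_if(H)>0$. So $D>f$ exactly
on the open set $\Omega$. Finally, by Lemma \ref{lem:dual}, the function
$h\mapsto h_1+h_2-f(h)$ attains its minimum over $\PP$ at an interior point.
There $\nabla f=(1,1)$, so $\Omega\neq\emptyset$.
\end{proof}

\begin{remark}\label{rem:same}
For a numerical example, take $p_1=1/3$, $p_2=1/5$ and $\eta=1/2$, so that
$M(u,v)=M_{00}+\frac12(u+v,\,u+2v)$. Let
\[
H=M(0.2,\,0.1)=M(0.15,\,0.15)\wedge M(0.24,\,0.08).
\]
Then $\tau^*(H)=F(0.2,0.1)=0.595\ldots$, while Proposition \ref{prop:lower}
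gives $D(H)\ge\min(0.609\ldots,\,0.598\ldots)$.

The faulty step in \cite{Se} is in the proof of Lemma 5.6. With $D_\mu$ the
spectrum of $\mu_{p_1}$, the concave function
$\alpha'\mapsto\eta D_\mu(\alpha')+(1-\eta)D_\mu\big(\frac{H_1-\eta\alpha'}{1-\eta}\big)$
is bounded there, for $\alpha'\le\alpha$, by its value at $\alpha$. This
function peaks at $\alpha'=H_1$, so the bound requires $\alpha\le H_1$.
\end{remark}

\section{Parameters on opposite sides of $1/2$}\label{sec:opposite}

The reflection $x\mapsto1-x$ replaces each $p_i$ by $1-p_i$, so Theorem
\ref{th:opposite} also covers the case $p_2<1/2<p_1$.

\begin{proof}[Proof of Theorem \ref{th:opposite}]
Here $d_1>0>d_2$. By \eqref{eq:M},
\[
V=M_{00}+(0,\min(\kappa,0)),\qquad
\widetilde T^\eta(q)=q\cdot\widetilde V\quad\text{with}\quad
\widetilde V=M_{00}+(0,\kappa).
\]
If $\kappa\le0$, then $V=\widetilde V$, and so
$\tau=\min(T^\eta,\widetilde T^\eta)$. If $\kappa\ge0$, then $V=M_{00}$, so
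$\tau=T^\eta$ and $\Supp\tau^*=\PP$. If $\kappa>0$, then
$\widetilde V\notin\PP$, since $M_{00}$ is the only point of $\PP$ with the same
abscissa. The Legendre transform of $\min(T^\eta,\widetilde T^\eta)$ is
non-negative at $\widetilde V$, while $\tau^*(\widetilde V)=-\infty$. This
proves item (1).

By \eqref{eq:D}, $H\in\Supp D$ if and only if both rays $\{H+se_i:s\ge0\}$ meet
$\PP$. Let $0<\eta<1$. The vertices $M_{00},M_{10},M_{11},M_{01}$ are
respectively the leftmost, highest, rightmost and lowest points of $\PP$ (Figure
\ref{fig}). The vertical ray meets $\PP$ when $H$ is on or below the broken line
$M_{00}M_{10}M_{11}$. The horizontal ray meets $\PP$ when $H$ is on or to the
left of the broken line $M_{10}M_{11}M_{01}$. So $\Supp D$ is obtained from the
smallest axis-parallel rectangle containing $\PP$ by cutting off three corners
along sides of $\PP$. The remaining corner is
\[
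W=M_{00}\wedge M_{01}=M_{00}+(0,(1-\eta)d_2),
\]
and $\Supp D$ is the pentagon $M_{00}M_{10}M_{11}M_{01}W$.

Since $(1-\eta)d_2<\min(\kappa,0)$, the point $V$ lies on the side $[M_{00},W]$
and differs from $W$. The convex hull $\Supp\tau^*$ of $\PP\cup\{V\}$ is
therefore $\Supp D$ with the corner $W$ cut off along $[V,M_{01}]$. It is
strictly smaller than $\Supp D$. It is a pentagon when $V\neq M_{00}$, that is,
when $\kappa<0$.

For $\eta=0$, $\PP$ is the segment $[M_{00},M_{11}]$, of negative slope, and
both supports are the triangle $M_{00}M_{11}V$. For $\eta=1$, $\PP$ is a segment
of slope $1$ containing $V$, and both supports are $\PP$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.6]
\fill[gray!15] (0,0)--(0.7,-1)--(0,-0.3)--cycle;
\fill[gray!40] (0,0)--(0.7,0.7)--(1.4,-0.3)--(0.7,-1)--cycle;
\draw[thick] (0,0)--(0.7,0.7)--(1.4,-0.3)--(0.7,-1)--(0,-1)--cycle;
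\draw (0,0)--(0.7,-1);
\draw[dashed] (0,-0.3)--(0.7,-1);
\node[left] at (0,0) {$M_{00}$};
\node[above] at (0.7,0.7) {$M_{10}$};
\node[right] at (1.4,-0.3) {$M_{11}$};
\node[below] at (0.7,-1) {$M_{01}$};
\node[left] at (0,-0.3) {$V$};
\node[left] at (0,-1) {$W$};
\node at (0.7,-0.15) {$\PP$};
\end{tikzpicture}
\caption{The case $p_1<1/2<p_2$ with $\kappa<0$. The shaded region is
$\Supp\tau^*$, and the thick line bounds $\Supp D$.}\label{fig}
\end{figure}

\begin{remark}\label{rem:opposite}
In \cite[Section 6.1]{Se}, a power $(a+b)^{q_2}$ of the sum of two neighboring
masses is treated as comparable to $a^{q_2}+b^{q_2}$. This fails for $q_2<0$
when $a$ and $b$ have different orders of magnitude. It is the reason why
$\widetilde V$ appears there in place of $V$.
\end{remark}

\end{document}
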